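\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\fraksl}{{\mathfrak{sl}}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\Gl}{\mathit{Gl}}
\newcommand{\Sl}{\mathit{Sl}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Ad}{\mathit{Ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dynkin indices and anomaly equations]{Dynkin indices and 't~Hooft's anomaly equations\\ with at least three flavours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that 't~Hooft's anomaly matching equations for quantum chromodynamics, together with the persistent mass condition, have no integral solution for $N\geq 2$ colours and $n\geq 3$ flavours. Arbitrary colour singlets are allowed. In this generality the result was known only when $n$ is at least the smallest prime factor of $N$. The proof rests on a divisibility property of the Dynkin index. As an application we decide when the corresponding equations are solvable for any simple gauge group and irreducible quark representation.
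\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle the algebraic problem behind 't~Hooft's argument that confinement implies chiral symmetry breaking~\cite{tHooft}. Consider a four-dimensional $\SU(N)$ gauge theory with $n$ flavours of massless quarks, and suppose that it confines, in the sense that its low energy particles are colour singlets. If the chiral symmetry is unbroken, there must be massless composite fermions with the same anomalies as the quarks. Moreover, when one flavour is given a mass, every particle carrying this flavour must become massive. This is the persistent mass condition of Preskill and Weinberg~\cite{PW}, a form of 't~Hooft's decoupling condition which is derived in~\cite{CCLRX1} from the work of Vafa and Witten~\cite{VW}. Both requirements are linear equations for the multiplicities of the massless fermions. If they have no solution in integers, a confining theory has to break the symmetry. We take the physical derivation of the equations from these references; what we prove are statements about representation rings.

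\medskip

To write down the equations, consider the complex reductive group
\[
 G_n \;=\; \{ (g,g') \in \Gl_n(\bbC)\times \Gl_n(\bbC) \mid \det(g) = \det(g') \},
\]
whose compact form is the chiral group $(\SU(n)_L\times \SU(n)_R\times U(1))/\bbZ_n$. Its Lie algebra $\frakg_n$ consists of the pairs $X=(A+z, B+z)$ with $A,B\in \fraksl_n(\bbC)$ and $z\in \bbC$. Let $R_n$ be the ring of virtual representations of $G_n$. A spectrum of massless fermions defines an element $f\in R_n$, where left-handed multiplets are counted positively and right-handed ones negatively. Thus the quarks give $N\cdot q$, where
\[
 q \;=\; V_L - V_R
\]
is the difference of the two standard representations. The central subgroup $\bbG_m$ of scalar pairs $(t,t)$ induces a grading $f=\sum_{d\in \bbZ} f_d$, and the degree $d$ is the quark number. We write $\tr_f$ for the trace in $f$, extended additively from true representations.

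\medskip

Giving a mass to the last flavour reduces $G_n$ to the subgroup $G_{n-1}\times \bbG_m$ of pairs $(\diag(g,t), \diag(g',t))$. We call $f$ {\em persistent} if in its restriction to this subgroup all irreducible representations that are non-trivial on $\bbG_m$ have multiplicity zero. The conditions of anomaly matching, confinement and persistent mass then read:

\smallskip

\begin{enumerate}
\item[(A)] $\tr_f(X^3) = N\cdot \tr_q(X^3)$ for all $X\in \frakg_n$. \smallskip
\item[(C)] $f_d=0$ unless $d$ is divisible by $N$. \smallskip
\item[(P)] $f$ is persistent.
\end{enumerate}

\smallskip

\noindent This system has infinitely many unknowns, since a colour singlet may contain any number of quarks and antiquarks. Our main result is the following.

\begin{thm} \label{thm:main}
For $N\geq 2$ and $n\geq 3$, no $f\in R_n$ satisfies {\rm (A)}, {\rm (C)} and {\rm (P)}.
\end{thm}

For small $N$ and a restricted set of baryons this was observed by 't~Hooft~\cite{tHooft}. His analysis was extended by Frishman, Schwimmer, Banks and Yankielowicz~\cite{FSBY}, Farrar~\cite{Farrar}, Cohen and Frishman~\cite{CF} and Schwimmer~\cite{Schwimmer}. Ciambriello, Contino, Luzio, Romano and Xu~\cite{CCLRX1} pointed out that all these arguments need extra assumptions on the spectrum, for instance that no antiquarks occur or that the multiplicities do not depend on $n$. In~\cite{CCLRX2} they proved the theorem without such assumptions for
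\[
 n \;\geq\; p(N) \;=\; \textnormal{the smallest prime factor of $N$},
\]
by reducing to $n=p(N)$, where already (A) and (C) are incompatible. For smaller~$n$ they obtain symmetry breaking from a continuity argument, which assumes that no phase transition occurs when quark masses are sent to infinity; see also the review~\cite{Xu}. Theorem~\ref{thm:main} removes this assumption in the range $3\leq n<p(N)$, which for prime $N$ comprises all $n$ with $3\leq n<N$.

\medskip

The obstruction comes from the {\em index} of $f$ with respect to the left factor $\fraksl_n(\bbC)$. This is the scalar $l(f)$ such that $\tr_f(X^2)=l(f)\cdot \tr(A^2)$ for all $X=(A,0)\in \frakg_n$.

\begin{thm} \label{thm:index}
Let $n\geq 3$, and let $f\in R_n$ be persistent and homogeneous of degree~$d$. Then there is an integer $c$ such that
\[
 l(f) \;=\; c\, d \qquad \textnormal{and} \qquad
 \tr_f(X^3) \;=\; c\, d^2 \cdot \tr_q(X^3) \quad \textnormal{for all $X\in \frakg_n$}.
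\]
For $d\neq 0$ every integer $c$ occurs.
\end{thm}

Theorem~\ref{thm:main} follows because the anomaly of a persistent spectrum of colour singlets is then a multiple of $N^2$, whereas that of the quarks is $N$. We prove both theorems in section~\ref{sec:index} by differentiating the character of $f$ in a direction transversal to the diagonal torus. Persistence turns this derivative into a function of two variables, and a third flavour makes this function a coboundary.

\medskip

The bound $n\geq 3$ is sharp for every odd $N$, and in the range $3\leq n<p(N)$ neither the condition (P) nor the integrality can be dropped, see proposition~\ref{prop:sharp}. In section~\ref{sec:flavours} we determine all solutions with rational multiplicities and show that for $n\geq 3$ each of them extends to every number of flavours. Finally, section~\ref{sec:gauge} treats arbitrary simple gauge groups. Among the asymptotically free theories with at least three flavours in an irreducible representation on which the centre acts non-trivially, the equations turn out to be solvable only for the group $E_6$.

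\section{Persistent characters} \label{sec:characters}

Let $n\geq 2$. We identify virtual representations with their characters on the maximal torus $T_n\subset G_n$ of pairs of diagonal matrices. So $R_n$ is the ring of invariants of $\frakS_n\times \frakS_n$ in
\[
 \bbZ[T_n] \;=\; \bbZ[x_1^{\pm 1}, \dots, x_n^{\pm 1}, y_1^{\pm 1}, \dots, y_n^{\pm 1}] \,/\, (x_1\cdots x_n - y_1\cdots y_n),
\]
graded by the total degree. An element $f\in R_n$ is persistent iff the result of the substitution $x_n=y_n=t$ does not depend on $t$. By symmetry the same then holds for any substitution $x_i=y_j=t$.

\medskip

This has three immediate consequences. First, the persistent elements form a graded subring $P_n\subseteq R_n$. Secondly, the substitution defines a ring homomorphism $\rho: P_n \to R_{n-1}$, with image in $P_{n-1}$ for $n\geq 3$. So the persistent mass conditions with several massive flavours all follow from (P). The map $\rho$ is the downlifting of~\cite{CCLRX2}; in the theory of Lie super algebras it is known as the Duflo-Serganova homomorphism~\cite{HR}. Thirdly, every $f\in P_n$ is constant on the diagonal torus:
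\begin{equation} \label{eq:constant}
 f(t_1,\dots, t_n; \, t_1, \dots, t_n) \;=\; \dim(f).
\end{equation}

\medskip

Examples arise from the rational function
\[
 F(u) \;=\; \prod_{i=1}^n \frac{1-y_iu}{1-x_iu} \;=\; \prod_{i=1}^n \frac{1-(y_iu)^{-1}}{1-(x_iu)^{-1}},
\]
where the second equality uses the relation $x_1\cdots x_n=y_1\cdots y_n$. For $d\neq 0$ we define $h_d\in R_n$ by the expansions
\[
 F(u) \;=\; 1+\sum_{d>0} h_d\, u^d \quad \textnormal{at $u=0$}, \qquad
 F(u) \;=\; 1-\sum_{d<0} h_d\, u^d \quad \textnormal{at $u=\infty$}.
\]
For $x_n=y_n$ the last factor of $F$ cancels. Hence $h_d$ is persistent of degree $d$, with $\rho(h_d)=h_d$ and $\dim(h_d)=0$. For $d>0$ we have
\[
 h_d \;=\; \sum_{j=0}^d \, (-1)^j \, S^{d-j}(V_L)\otimes \Lambda^j(V_R),
\]
and in particular $h_1=q$.

\section{Proof of theorems~\ref{thm:main} and~\ref{thm:index}} \label{sec:index}

Write $f\in R_n$ as a finite sum $f=\sum m(a,b)\, x^a y^b$ with $a,b\in \bbZ^n$ and $m(a,b)\in \bbZ$. For $i\neq j$ put
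\[
 \partial_{ij} f \;=\; \sum_{a,b} \, m(a,b)\, (a_i-a_j)\, t^{a+b} \;\in\; \bbZ[t_1^{\pm 1}, \dots, t_n^{\pm 1}].
\]
This is the derivative at $s=1$ of the value of $f$ at the point of $T_n$ given by
\begin{equation} \label{eq:curve}
 x_i = s\, t_i, \quad x_j = s^{-1} t_j, \quad x_k = t_k \;\; \textnormal{for $k\neq i,j$}, \quad y=(t_1,\dots, t_n).
\end{equation}
So it does not depend on the chosen expression for $f$. Clearly $\partial_{ij}$ preserves degrees.

\begin{lem} \label{lem:psi}
Let $n\geq 2$. For every $f\in P_n$ there is a Laurent polynomial $\psi_f$ in two variables with integer coefficients such that
\[
 \partial_{ij} f \;=\; \psi_f(t_i,t_j) \quad \textnormal{for all $i\neq j$}.
\]
Moreover,
\begin{enumerate}
\item[(a)] $\psi_{fg} = \dim(f)\, \psi_g + \dim(g)\, \psi_f$ for all $f,g\in P_n$, \smallskip
\item[(b)] $\psi_{h_d}(t_1,t_2) = t_1^d - t_2^d$ for all $d\neq 0$.
\end{enumerate}
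\end{lem}

{\em Proof.} For $k\neq i,j$ the point~\eqref{eq:curve} has $x_k=y_k=t_k$. By persistence the value of $f$ at this point is independent of $t_k$ for every $s$. Hence $\partial_{ij}f$ only involves $t_i$ and $t_j$. Since $f$ is invariant under simultaneous permutations of the $x_k$ and the $y_k$, we get the same Laurent polynomial for all pairs $(i,j)$. Part (a) is the Leibniz rule combined with~\eqref{eq:constant}. For (b), note that at the point~\eqref{eq:curve} with $(i,j)=(1,2)$ one has
\[
 F(u) \;=\; \frac{(1-t_1u)(1-t_2u)}{(1-st_1u)(1-s^{-1}t_2u)}, \qquad
 \frac{\partial F}{\partial s}\Big|_{s=1} \;=\; \frac{1}{1-t_1u} - \frac{1}{1-t_2u}.
\]
Now expand at $u=0$ and at $u=\infty$. \qed

\medskip

The third flavour enters in the next step.

\begin{prop} \label{prop:coboundary}
Let $n\geq 3$, and let $f\in P_n$ be homogeneous of degree $d$. Then
\[
 \psi_f(t_1,t_2) \;=\; c\cdot (t_1^d - t_2^d) \quad \textnormal{for some $c\in \bbZ$}.
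\]
\end{prop}

{\em Proof.} By definition $\partial_{12}f = \partial_{13}f - \partial_{23}f$, so lemma~\ref{lem:psi} gives
\[
 \psi_f(t_1,t_2) \;=\; \psi_f(t_1,t_3) - \psi_f(t_2,t_3).
\]
Setting $t_3=1$ we get $\psi_f(t_1,t_2)=\varphi(t_1)-\varphi(t_2)$ with $\varphi(t)=\psi_f(t,1)\in \bbZ[t^{\pm 1}]$. The left hand side is homogeneous of degree $d$. So we may take for $c$ the coefficient of $t^d$ in $\varphi$. \qed

\medskip

{\em Proof of theorem~\ref{thm:index}.} Let $c$ be as in proposition~\ref{prop:coboundary}. Put $H=\diag(1,-1,0,\dots,0)$ and $X_0=(H,0)\in \frakg_n$. For a diagonal matrix $Y=\diag(v_1,\dots,v_n)$ we write $\bar{Y}=(Y,Y)\in \frakg_n$. On a weight vector with character $x^ay^b$ the element $X_0$ acts by $a_1-a_2$, and $\bar{Y}$ acts by $\sum_i (a_i+b_i)v_i$. Hence
\[
 \tr_f\bigl(X_0 \exp(\bar{Y})\bigr) \;=\; \psi_f(e^{v_1}, e^{v_2}) \;=\; c\cdot (e^{dv_1}-e^{dv_2}).
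\]
Comparing the terms of degree $k\geq 1$ in $Y$, we obtain
\begin{equation} \label{eq:traces}
 \tr_f(X_0 \bar{Y}^k) \;=\; c\, d^k\, (v_1^k - v_2^k).
\end{equation}

First take $k=1$ and $Y=H$. Then $\bar{Y}=X_0+X_1$ with $X_1=(0,H)$. Every irreducible representation of $\fraksl_n(\bbC)\times \fraksl_n(\bbC)$ is an exterior tensor product, and $H$ has trace zero on each factor. Therefore $\tr_f(X_0X_1)=0$, and~\eqref{eq:traces} becomes
\[
 2\, l(f) \;=\; \tr_f(X_0^2) \;=\; 2\, c\, d.
\]
This is the first formula in the theorem.

\medskip

For the second, put $g=f-c\,d^2 q\in P_n$ and $C(X)=\tr_g(X^3)$. This is an invariant cubic form on $\frakg_n$, so for suitable constants we have
\[
 C(A+z,B+z) \;=\; \alpha \tr(A^3) + \alpha' \tr(B^3) + z\, \bigl(\beta \tr(A^2) + \beta' \tr(B^2)\bigr) + \gamma z^3.
\]
By~\eqref{eq:constant} it vanishes when $A=B$ is diagonal. Since $\tr(A^3)$ is not identically zero for $n\geq 3$, it follows that $\alpha'=-\alpha$, $\beta'=-\beta$ and $\gamma=0$. Next let $Y=A+z$ be diagonal. The derivative of $C$ at $\bar{Y}$ in the direction $X_0$ is
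\[
 3\alpha \tr(HA^2) + 2\beta z \tr(HA) \;=\; 3\, \tr_g(X_0\bar{Y}^2).
\]
The right hand side is zero by~\eqref{eq:traces} for $k=2$, applied to $f$ and to $q=h_1$. For $n\geq 3$ neither $\tr(HA^2)$ nor $\tr(HA)$ vanishes identically on the traceless diagonal matrices. Hence $\alpha=\beta=0$ and so $C=0$. Finally, by lemma~\ref{lem:psi}(b) the value $c$ is attained by $f=c\, h_d$. \qed

\medskip

{\em Proof of theorem~\ref{thm:main}.} Suppose that $f$ satisfies (A), (C) and (P). Comparing the coefficients of $z\tr(A^2)$ in (A), we find
\[
 \sum_{d} \; d\cdot l(f_d) \;=\; N.
\]
Each $f_d$ is persistent, so by theorem~\ref{thm:index} the term $d\cdot l(f_d)$ is an integral multiple of~$d^2$. By (C) the left hand side is therefore divisible by $N^2$. This is impossible for $N\geq 2$. \qed

\medskip

Note that we have only used the equation for the mixed anomaly $\SU(n)_L^2\, U(1)$. The result also does not depend on how one counts antiparticles. If they are listed separately, then $f^\vee=-f$ and the right hand side of (A) is doubled. By theorem~\ref{thm:index} the component $f_0$ has no anomaly, while $f_{-d}=-f_d^\vee$ has the same anomaly as $f_d$. So $\sum_{d>0}f_d$ satisfies the equations in the form given above.

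\medskip

We close this section by checking that the hypotheses are needed. For $N=3$ the solution in part (a) is the nucleon doublet from~\cite{tHooft}. Part (b) is a converse, for odd $N$, to the result of~\cite[sect.~V]{CCLRX2} that (A) and (C) are incompatible if $n$ and $N$ have a common factor.

\begin{prop} \label{prop:sharp}
Let $N\geq 2$.
\begin{enumerate}
\item[(a)] If $N$ is odd and $n=2$, then {\rm (A)}, {\rm (C)}, {\rm (P)} have a solution in $R_n$. \smallskip
\item[(b)] If $N$ is odd and prime to $n$, then {\rm (A)}, {\rm (C)} have a solution in $R_n$ in which only odd degrees occur. \smallskip
\item[(c)] If $n\geq 3$, then $h_N/N$ solves {\rm (A)}, {\rm (C)}, {\rm (P)} in $R_n\otimes \bbQ$. For any solution in $R_n\otimes \bbQ$ the common denominator of the multiplicities is divisible by $N$.
\end{enumerate}
\end{prop}

{\em Proof.} Put $\Delta=x_1\cdots x_n$, so that $\Delta(\exp X)=e^{nz}$. Condition (A) says that $f(\exp X)$ and $Nq(\exp X)$ have the same cubic term in their Taylor expansion.

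\medskip

For (a) take $f=q\, \Delta^{(N-1)/2}$, which has degree $N$. On $T_2$ the equation $x_2=y_2$ implies $x_1=y_1$ and hence $q=0$, so $f$ is persistent. Modulo terms of order four,
\[
 q(\exp X) \equiv \tfrac{1}{2}\, e^{z} \bigl(\tr(A^2)-\tr(B^2)\bigr), \qquad
 f(\exp X) \equiv \tfrac{1}{2}\, e^{Nz} \bigl(\tr(A^2)-\tr(B^2)\bigr),
\]
which gives (A). For (b) choose $k\in \bbZ$ with $2kn+1\equiv 0$ modulo $N$ and put
\[
 f \;=\; q\cdot w, \qquad w \;=\; (N+k)\, \Delta^{2k} - k\, \Delta^{2k+2N}.
\]
The degrees occurring in $f$ are odd multiples of $N$. Both $q(\exp X)$ and $w(\exp X)-N$ vanish to order at least two at $X=0$, so $f-Nq$ vanishes to order at least four. Part (c) follows from theorem~\ref{thm:index}: the first claim is the case $c=1$, $d=N$, and if $f$ is a solution with $ef\in R_n$ for an integer $e$, then $eN\in N^2\bbZ$. \qed

\section{Independence of the number of flavours} \label{sec:flavours}

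Several of the early arguments assumed that a solution for one value of $n$ belongs to a family of solutions for all values. We now show that for $n\geq 3$ such a family always exists. The reason is that $G_n$ is the even part of the super group $\Sl_{n|n}$, and persistence is the cancellation property of super characters. The relevance of super algebras for the anomaly equations was noticed by Schwimmer~\cite{Schwimmer}. The generators in the next proposition, and the determinants in its proof, come from the work of Sergeev and Veselov on rings of super characters~\cite[sect.~7]{SV}, \cite{Sergeev}. We do not claim them as new, but we include a proof because the case of equal ranks needs some care.

\begin{prop} \label{prop:generators}
For $n\geq 3$ the ring $P_n$ is generated by the $h_d$ with $d\neq 0$.
\end{prop}

For any $n\geq 2$ let $Q_n\subseteq P_n$ be the subring generated by the $h_d$, and put
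\[
 D_n \;=\; \prod_{i,j=1}^n \, (1-y_j/x_i) \;\in\; R_n.
\]

\begin{lem} \label{lem:ideal}
For $n\geq 2$ we have $D_n\cdot R_n \subseteq Q_n$.
\end{lem}

{\em Proof.} Over the function field of $T_n$ we have the partial fraction decomposition
\[
 F(u) \;=\; 1+\sum_{i=1}^n \frac{w_i}{1-x_iu} \quad \textnormal{with} \quad
 w_i \;=\; \frac{\prod_j (1-y_j/x_i)}{\prod_{j\neq i}(1-x_j/x_i)}.
\]
If we put $h_0=0$, this gives $h_d=\sum_i w_i x_i^d$ for all $d\in \bbZ$. Let $\lambda_1\geq \cdots \geq \lambda_n$ be integers, and let $s_\lambda(x)$ be the corresponding irreducible character of $\Gl_n(\bbC)$. Then the Weyl character formula shows that
\begin{align*}
 \det (h_{\lambda_i-i+j})_{i,j}
 &\;=\; \det (x_k^{\lambda_i+n-i})_{i,k} \cdot w_1\cdots w_n \cdot \det (x_k^{j-n})_{k,j} \\
 &\;=\; s_\lambda(x)\cdot w_1\cdots w_n \cdot \prod_{i<j}\, (x_i-x_j)(x_i^{-1}-x_j^{-1})
 \;=\; s_\lambda(x)\cdot D_n.
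\end{align*}
So it suffices to check that the $s_\lambda(x)$ span $R_n$ as a $Q_n$-module. Their span is a subring that contains all symmetric Laurent polynomials in $x$, in particular the inverse of $y_1\cdots y_n$. It contains the elementary symmetric polynomials in $y$ since $\prod_i(1-y_iu)=F(u)\prod_i (1-x_iu)$. These elements generate $R_n$, because every irreducible representation of $G_n$ extends to $\Gl_n(\bbC)\times \Gl_n(\bbC)$. \qed

\medskip

{\em Proof of proposition~\ref{prop:generators}.} The ring $\bbZ[T_n]$ is a ring of Laurent polynomials, hence factorial. For $n\geq 2$ the characters $y_j/x_i$ are primitive, so the elements $1-y_j/x_i$ are prime. If an element of $R_n$ is divisible by $D_n$ in $\bbZ[T_n]$, the quotient is again invariant, and then the element lies in $Q_n$ by lemma~\ref{lem:ideal}.

\medskip

We first show that $\rho(P_3)\subseteq Q_2$. Let $f\in P_3$. By proposition~\ref{prop:coboundary} and lemma~\ref{lem:psi}(b) we can subtract from $f$ a constant and an integral combination of the $h_d$ to achieve that $\dim(f)=0$ and $\psi_f=0$. The variables $s,t_1,t_2$ from~\eqref{eq:curve} are coordinates on $T_2$, and now both $\rho(f)$ and its derivative with respect to $s$ vanish for $s=1$. So $\rho(f)$ is divisible by $(1-y_1/x_1)^2$, and by symmetry also by $(1-y_2/x_1)^2$. These two squares are coprime, and since $x_1x_2=y_1y_2$, their product is $D_2$ up to a unit. Thus $\rho(f)\in Q_2$.

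\medskip

Now let $n\geq 3$ and $f\in P_n$. By the previous step or by induction, $\rho(f)$ lies in $Q_{n-1}=\rho(Q_n)$. So we may assume that $\rho(f)=0$. Then $f$ is divisible by $1-y_n/x_n$, hence by all $1-y_j/x_i$. Two of these primes could be associated only if the corresponding characters were equal or inverse to each other. This does not happen, since the relation defining $T_n$ involves $2n\geq 6$ variables. So $D_n$ divides $f$ and we get $f\in Q_n$. \qed

\medskip

Consider now polynomials $\Phi\in \bbQ[\,\xi_d \mid d\neq 0\,]$, where the variable $\xi_d$ has weight~$d$. Let $c_d(\Phi)$ be the coefficient of the linear monomial $\xi_d$, and let $\Phi_n \in P_n\otimes \bbQ$ be the result of substituting $h_d\in P_n$ for $\xi_d$. We call $\Phi$ {\em admissible} if all its monomials have weight divisible by $N$ and if
\[
 \sum_{b\neq 0} \; b^2\, c_{bN}(\Phi) \;=\; \frac{1}{N}.
\]

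\begin{cor} \label{cor:independence}
For $n\geq 3$ the solutions of {\rm (A)}, {\rm (C)}, {\rm (P)} in $R_n\otimes \bbQ$ are precisely the elements $\Phi_n$ with $\Phi$ admissible. In particular, each of them belongs to a sequence $(\Phi_k)_{k\geq 2}$ of solutions for all numbers of flavours, with $\rho(\Phi_{k+1})=\Phi_k$.
\end{cor}

{\em Proof.} By proposition~\ref{prop:generators} the elements satisfying (C) and (P) are the $\Phi_n$ for polynomials $\Phi$ whose monomials have weight divisible by $N$. Since $\dim(h_d)=0$, lemma~\ref{lem:psi} shows that $\psi_{\Phi_n}=\sum_d c_d(\Phi)(t_1^d-t_2^d)$. So by the proof of theorem~\ref{thm:index}, condition (A) is equivalent to $\sum_d d^2c_d(\Phi)=N$. This is admissibility, which does not depend on $n\geq 3$. The solution $\Phi_2$ is obtained from $\Phi_3$ by restriction. \qed

\medskip

The sequence in the corollary is not unique, and it may involve tensors that vanish or become isomorphic for $n$ flavours. So we do not assert that a solution extends within a prescribed list of tensors. For $n=2$ the corollary fails: the solution in proposition~\ref{prop:sharp}(a) has $\psi_f=(t_1-t_2)(t_1t_2)^{(N-1)/2}$, so by proposition~\ref{prop:coboundary} it does not come from three flavours, even over $\bbQ$.

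\section{An application to other gauge groups} \label{sec:gauge}

Let $K$ be a simply connected compact simple Lie group, and consider $n$ flavours of Dirac quarks in a non-trivial irreducible representation $E$ of $K$. Put $r=\dim(E)$, and let $m$ be the order of the character by which the centre of $K$ acts on $E$. Since the centre acts trivially on the gauge fields, the quark number of a singlet is divisible by $m$. For a fermion it must also be odd. So the conditions become:

\smallskip

\begin{enumerate}
\item[(A$'$)] $\tr_f(X^3) = r\cdot \tr_q(X^3)$ for all $X\in \frakg_n$. \smallskip
\item[(C$'$)] $f_d=0$ unless $d$ is odd and divisible by $m$.
\end{enumerate}

\smallskip

\noindent If $E$ is self-dual, the flavour group is larger than $G_n$, and we only consider the equations for this subgroup. Recall that the theory is called {\em asymptotically free} if
\[
 4n\cdot l_K(E) \;<\; 11\cdot l_K(\Ad),
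\]
where $l_K$ denotes the Dynkin index for $K$ and $\Ad$ is the adjoint representation.

\begin{thm} \label{thm:gauge}
For $n\geq 3$ the conditions {\rm (A$'$)}, {\rm (C$'$)}, {\rm (P)} have a solution in $R_n$ iff $m$ is odd and $m^2$ divides $r$. For an asymptotically free theory this happens precisely in the following cases: \smallskip
\begin{enumerate}
\item[(a)] The centre of $K$ acts trivially on $E$. \smallskip
\item[(b)] $K=E_6$, and $E$ is one of the two representations of dimension $27$.
\end{enumerate}
\end{thm}

{\em Proof.} If $m$ is even, (C$'$) forces $f=0$, which violates (A$'$). Let $m$ be odd. If a solution exists, theorem~\ref{thm:index} applied to its homogeneous components shows that $m^2$ divides $r$. Conversely, in that case $f=(r/m^2)\cdot h_m$ is a solution.

\medskip

Now let the theory be asymptotically free. The case $m=1$ is (a), so suppose that $m>1$ is odd. Then the order of the centre is not a power of two, hence $K=\SU(N)$ with $N\geq 3$ or $K=E_6$. Since $n\geq 3$, we have $l_K(E)<l_K(\Ad)$. By Andreev, Vinberg and Elashvili~\cite{AEV}, the irreducible representations with this property are those with $\dim(E)<\dim(K)$, and they are listed there; see also~\cite[table~2]{KW}. For our groups the list is given in table~\ref{tab:list}, up to duality. In its first three rows $r/m$ is prime to $m$. In the next three rows $m$ is even or does not divide $r/m$. Only the last row remains, where indeed $m^2=9$ divides $r=27$. \qed

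\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|c|} \hline
 K & E & r & m & r/m \\ \hline
 \SU(N) & \bbC^N & N & N & 1 \\
 \SU(N), \; N \textnormal{ odd} & S^2, \, \Lambda^2 & N(N\pm 1)/2 & N & (N\pm 1)/2 \\
 \SU(2k), \; k\geq 2 & S^2, \, \Lambda^2 & k(2k\pm 1) & k & 2k\pm 1 \\ \hline
 \SU(6) & \Lambda^3 & 20 & 2 & 10 \\
 \SU(7) & \Lambda^3 & 35 & 7 & 5 \\
 \SU(8) & \Lambda^3 & 56 & 8 & 7 \\ \hline
 E_6 & \bbC^{27} & 27 & 3 & 9 \\ \hline
\end{array}
\]
\caption{The non-trivial irreducible representations of $\SU(N)$, $N\geq 3$, and of $E_6$ with $l_K(E)<l_K(\Ad)$, up to duality. Symmetric and exterior powers refer to the standard representation.}
\label{tab:list}
\end{table}

\medskip

In case (b) one has $l_K(\Ad)=4\, l_K(E)$, so the theory is asymptotically free for $n\leq 10$. An explicit solution is given by three copies of
\[
 h_3 \;=\; S^3(V_L) \,-\, S^2(V_L)\otimes V_R \,+\, V_L\otimes \Lambda^2(V_R) \,-\, \Lambda^3(V_R).
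\]
This does not mean that the chiral symmetry of the $E_6$ theory is unbroken, only that these equations cannot exclude it.

\end{document}
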